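\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\spr}{\mathrm{sp}}
\newcommand{\clk}{\mathrm{clk}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Cxt}{\mathtt{Cxt}}
\newcommand{\Reg}{\mathtt{Reg}}

\begin{document}
\title{Limit-Average Language Inclusion\\ up to Any Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Limit-Average Language Inclusion up to Any Precision}
\institute{}
\maketitle

\begin{abstract}
Inclusion between nondeterministic limit-average automata, a quantitative extension of inclusion between B\"uchi automata, is undecidable.
We show that it can be solved up to any prescribed error: the largest amount by which one automaton exceeds another is a computable real number.
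The algorithm is elementary and reduces the problem to inclusion queries between B\"uchi automata.
Approximation remains possible when the word is built by two opposing players.
In particular, the value of a mean-payoff game with imperfect information, whose threshold problem is also undecidable, can be approximated without any restriction on the game.
The main tool is a rescaling theorem for games on max-plus registers: a strategy that uses arbitrarily small steps can be imitated with steps of size one, with a computable sublinear loss.
\keywords{Language inclusion \and Limit-average automata \and Mean-payoff games \and Imperfect information}
\end{abstract}

\section{Introduction}\label{sec:intro}

Many verification questions compare an automaton describing what a system can do with an automaton describing what it may do.
For B\"uchi automata this comparison is \textsc{PSpace}-complete~\cite{SVW}.
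It can be carried out on large instances by testing finitely many ultimately periodic words, as in the FORQ-based algorithm of Doveri, Ganty and Mazzocchi~\cite{DGM}.
Requirements on resources call for automata that map words to numbers, and inclusion then means that $\A(w)\le\B(w)$ for every word $w$~\cite{CDH}.
The FORQ approach has been extended to automata that evaluate a run by an extremal weight~\cite{QuAK}.
It cannot be extended to \emph{limit-average} (or mean-payoff) automata, which express quantities such as energy per step in the long run.
Degorre et al.~\cite{DDGRT} proved their inclusion problem undecidable, along with the threshold problem for mean-payoff games with imperfect information.

These results concern exact comparison.
They leave open whether one can tell, up to a given error, by how much $\A$ exceeds $\B$.
In this paper we show that one can.
We also treat the synthesis version of the question, where two players build the word and the payoff combines the values of several nondeterministic limit-average automata.
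All such games are determined and their values are computable real numbers.

Earlier work has avoided undecidability by changing the problem.
One line replaces inclusion by simulation, which is only a sufficient condition~\cite{CDH}.
Others restrict the automata~\cite{CDEHR} or the games~\cite{HPPR}, or replace the mean payoff by a window objective~\cite{foggy}.
Approximating each automaton by a deterministic one is impossible~\cite{BH}.

The closest result is due to Colcombet and Daviaud~\cite{CD}.
Using factorization forests, they compare distance automata on \emph{finite} words up to a factor $1-\varepsilon$.
This also approximates the joint spectral radius of max-plus matrices~\cite{DGMerlet}.
We borrow their view of a long word as a weight matrix normalized by its length.
Their setting has no opponent and no infinite runs.
With an opponent, approximation of growth rates of matrix products is known under a positivity assumption~\cite{AGMM}, which the matrices of an automaton need not satisfy.
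We are not aware of an earlier approximation algorithm for unrestricted limit-average inclusion, or for unrestricted mean-payoff games with imperfect information.

Our contributions are arranged as follows.
\begin{itemize}
\item We associate with each automaton a finite-state surrogate that reads blocks of length $T$. For suitable $T$, the surrogates nearly preserve what each player can enforce (Section~\ref{sec:found}).
\item We define max-plus arenas from the structure of the automata and obtain a computable suitable $T$ from a rescaling theorem (Section~\ref{sec:arena}).
\item We prove the rescaling theorem (Section~\ref{sec:rescale}).
\item We derive the approximation algorithm and apply it to inclusion and to games with imperfect information (Section~\ref{sec:algo}).
\item We show that the algorithm is elementary (Section~\ref{sec:complexity}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

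\paragraph{Automata.}
A \emph{limit-average automaton} $\A$ consists of a nondeterministic B\"uchi automaton $(Q,q_I,\Delta,F)$ over a finite alphabet $\Sigma$, a rational weight in $[-1,1]$ for each transition, and a \emph{type}, which is $\limsup$ or $\liminf$.
The value of a run is the $\limsup$ or the $\liminf$, according to the type, of the average of its first $t$ weights.
For $w\in\Sigma^\omega$, we let $\A(w)$ be the supremum of the values of the accepting runs on $w$, and $\A(w)=-1$ if there is none.
Up to scaling the weights, the automata of~\cite{CDH} are the case $F=Q$.
B\"uchi automata are the case where all weights equal $1$.
By adding a rejecting sink, we assume that every state has a transition on every letter.
We put
\[
\gap(\A,\B)=\sup_{w\in\Sigma^\omega}\bigl(\A(w)-\B(w)\bigr)\enspace,
\]
so that inclusion holds iff $\gap(\A,\B)\le0$.

\paragraph{Strategies.}
A \emph{game graph} is a finite directed graph, possibly with parallel edges, in which each vertex belongs to one of two players.
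A vertex without outgoing edges is \emph{terminal}.
A \emph{strategy} of a player from a vertex $s$ is a nonempty prefix-closed set $\sigma$ of finite paths from $s$ with the following property.
A path of $\sigma$ that ends in a non-terminal vertex of that player has exactly one one-edge extension in $\sigma$, and a path that ends in a vertex of the opponent has all its one-edge extensions in $\sigma$.
A \emph{play} of $\sigma$ is an infinite path whose finite prefixes are in $\sigma$.
Given a set of paths of bounded length, backward induction shows that either a player can force a path of the set, or the opponent has a strategy containing none of them.

\paragraph{Games.}
A \emph{limit-average game} consists of
\begin{itemize}
\item a game graph $\HH$ with players Max and Min, an initial vertex, no terminal vertex, and edges labelled by letters;
\item limit-average automata $\A_1,\dots,\A_d$, of possibly different types;
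\item a function $f\colon\RR^d\to\RR$ built from rational affine maps by $\min$ and $\max$.
\end{itemize}
Automata read a path through its labels.
The payoff of a play $w$ is $f(\A_1(w),\dots,\A_d(w))$.
The game is \emph{determined} if the supremum of the payoffs that Max can guarantee equals the infimum of the upper bounds that Min can guarantee.
This number is then its \emph{value}.
We use the theorem of B\"uchi and Landweber~\cite{BL}: in a game on a finite graph with an $\omega$-regular winning condition, one player has a finite-memory winning strategy, and the winner and such a strategy are computable.

We write $\|\cdot\|$ for the supremum norm and $|\cdot|_2$ for the Euclidean norm.
Error parameters $\varepsilon,\delta,\eta$ are rationals in $(0,1]$.

\section{Foundations of our Approach}\label{sec:found}

Fix a limit-average game and a number $\beta\le1/5$ such that $1/\beta$ is a positive integer.
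Our plan is to replace the average along a run by an estimate that gradually forgets the past and fits in finite memory.

\begin{definition}[Surrogate]\label{def:surrogate}
Let $T\ge1$ be an integer.
Cut a run of $\A$ into blocks of $T$ transitions and let $c_j$ be the average weight of block $j\ge0$.
Put $\nu_0=0$, and let $\nu_{j+1}$ be $(1-\beta)\nu_j+\beta c_j$ rounded down to a multiple of $\beta^2$.
The \emph{surrogate} $\A^\flat(w)$ is defined like $\A(w)$, except that a run is evaluated by the $\limsup$ or $\liminf$ of $(\nu_j)_j$.
\end{definition}

The numbers $\nu_j$ range over a finite subset of $[-1,1]$.
A B\"uchi automaton can guess a run while storing $\nu_j$, the position in the current block and the weight accumulated in that block.
Hence $\A^\flat$ takes finitely many values and each language $\{w\mid\A^\flat(w)\ge\nu\}$ is effectively $\omega$-regular.

The numbers $\A(w)$ and $\A^\flat(w)$ may be far apart.
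What we aim for is that every strategy $\pi$ of either player has a counterpart $\pi'$ such that
\begin{equation}\tag{$\dagger$}\label{eq:dagger}
\begin{gathered}
\text{for every play $w'$ of $\pi'$ there is a play $w$ of $\pi$ with}\\
|\A_i(w')-\A_i^\flat(w)|\le6\beta\quad\text{for all }i\enspace.
\end{gathered}
\end{equation}
The play $w'$ will imitate the blocks of $w$ at geometrically growing scales.

To compare blocks we add weights to the contexts used in Ramsey-based inclusion algorithms such as~\cite{DGM}.
Assume that the automata have disjoint state sets.
The \emph{context} of a finite path in an automaton is the triple $(q,q',b)$ of its first state, its last state, and a bit telling whether one of its transitions enters an accepting state.
For a finite word $v$, let $\Cxt(v)$ be the set of contexts of the paths that read $v$ in $\A_1,\dots,\A_d$.
For $c\in\Cxt(v)$, let $\wt_v(c)$ be the largest total weight of such a path with context $c$.

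\begin{definition}[Suitable block length]\label{def:suitable}
Let $x$ be a path of $\HH$ of length $T$ and let $L\ge T$ be rational.
A path $v$ is an \emph{$L$-stretch} of $x$ if it has the same endpoints, $\Cxt(v)=\Cxt(x)$, and
\[
\Bigl|\frac{|v|}{L}-1\Bigr|\le\beta,\qquad
\Bigl|\frac{\wt_v(c)}{L}-\frac{\wt_x(c)}{T}\Bigr|\le\beta\quad\text{for all }c\in\Cxt(x)\enspace.
\]
We call $T$ \emph{suitable} if, for every strategy $\pi$ of either player from any vertex and every rational $L\ge T$, the same player can force from that vertex an $L$-stretch of a path of $\pi$.
\end{definition}

\begin{proposition}\label{prop:transfer}
If $T$ is suitable, then every strategy $\pi$ has a counterpart $\pi'$ satisfying~\eqref{eq:dagger}.
If $\pi$ is computable, so is $\pi'$.
\end{proposition}
\begin{proof}
Let $L_j=T(1-\beta)^{-j}$.
The strategy $\pi'$ plays in rounds $j=0,1,\dots$ and maintains a path $x_0\cdots x_{j-1}$ of $\pi$ that ends in the current vertex.
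In round $j$ it forces an $L_j$-stretch $v_j$ of some path $x_j$ such that $x_0\cdots x_j\in\pi$.
This is possible by suitability, and it is effective because stretches have bounded length.
A play $w'=v_0v_1\cdots$ of $\pi'$ thus comes with a play $w=x_0x_1\cdots$ of $\pi$.

Consider a run of $\A=\A_i$ on $w'$.
Let $S(t)$ be the sum of its first $t$ weights and let $c'_jL_j$ be its total weight on $v_j$.
Put $t_j=|v_0\cdots v_{j-1}|$ and $\Lambda_j=(1-\beta)L_j/\beta$.
Then $\mu_j=S(t_j)/\Lambda_j$ and $\tau_j=t_j/\Lambda_j$ satisfy
\[
\mu_{j+1}=(1-\beta)\mu_j+\beta c'_j,\qquad
\tau_{j+1}=(1-\beta)\tau_j+\beta|v_j|/L_j\enspace.
\]
In particular $|\tau_j-1|\le\beta+(1-\beta)^j$.
For $t_j<t\le t_{j+1}$, comparing both terms with $S(t_{j+1})/t_{j+1}$ gives
\[
\Bigl|\frac{S(t)}t-\mu_{j+1}\Bigr|
\le\frac{2|v_j|}{t_{j+1}}+|1-\tau_{j+1}|
\le\frac{2\beta(1+\beta)}{1-\beta}+\beta+o(1)\le4\beta+o(1)\enspace.
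\]
So the value of the run is within $4\beta$ of the $\limsup$ or $\liminf$ of $(\mu_j)_j$.

Given an accepting run on $w'$, replace its part on each $v_j$ by a heaviest path on $x_j$ with the same context.
We obtain an accepting run on $w$ with $c_j\ge c'_j-\beta$, and induction gives $\nu_j\ge\mu_j-2\beta$.
In the other direction, an accepting run on $w$ yields one on $w'$ with $c'_j\ge c_j-\beta$, hence with $\mu_j\ge\nu_j-\beta$.
Therefore either neither word has an accepting run, or $|\A(w')-\A^\flat(w)|\le6\beta$.\qed
\end{proof}

\begin{example}\label{ex:lasso}
Let $\Sigma=\{a,b\}$ and let $\A$ have the constant value $1/2$.
Let $\B$, of type $\liminf$, guess a letter at its first step and then earn $1$ on that letter and $0$ on the other.
On an ultimately periodic word the two letter frequencies exist and add up to $1$, so $\B\ge1/2$.
On $a^{1!}b^{2!}a^{3!}\cdots$ we have $\B=0$.
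Thus $\gap(\A,\B)=1/2$, yet no ultimately periodic word refutes inclusion.
The surrogate does have periodic witnesses, since $\B^\flat((a^{jT}b^{jT})^\omega)\le(1-\beta)^j$.
\end{example}

It remains to compute a suitable block length, which is the purpose of the next two sections.

\section{Defining Arenas from the Structure of the Automata}\label{sec:arena}

The numbers $\wt_v(c)$ evolve by maxima and additions as $v$ grows.
We study such dynamics in a form that lends itself to induction.

\begin{definition}[Arena]\label{def:arena}
An \emph{arena} of order $(N,n,k)$ is a game graph with players Eve and Adam and at most $N$ vertices and edges in total, together with the following data.
\begin{itemize}
\item Each vertex $s$ has a set $\Reg_s$ of at most $n$ registers, coloured by $1,\dots,k$. Every colour occurs at every vertex.
\item Each edge $e\colon s\to s'$ has a matrix $M_e$ indexed by $\Reg_s\times\Reg_{s'}$ with entries in $[-1,1]\cup\{-\infty\}$. Every column has a finite entry, and finite entries join registers of the same colour.
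\item Each vertex has a single register of colour $1$, the \emph{clock}. The entry between two clocks is always $1$.
\end{itemize}
\end{definition}

A \emph{configuration} is a pair $(s,x)$ with $x\in\RR^{\Reg_s}$, and $\clk(x)$ is the value of its clock.
A \emph{step of size} $\theta>0$ along $e$ turns $x$ into the vector
\[
e^\theta(x)_{r'}=\max_r\bigl(x_r+\theta M_e(r,r')\bigr)\enspace.
\]
We write $u^\theta(x)$ for the result of such steps along a path $u$.
Steps of size $1$ are \emph{unit steps}.
Registers never restrict the available moves.

We identify $h\in\RR^k$ with the register vector that has value $h_i$ on colour $i$.
The \emph{spread} of $x$ is $\spr(x)=\min_{h\in\RR^k}\|x-h\|$.
The following facts are immediate.
\begin{description}
\item[(P1)] We have $\|u^\theta(x)-u^\theta(y)\|\le\|x-y\|$ and $u^\theta(x+h)=u^\theta(x)+h$. For $a>0$ we have $u^{a\theta}(ax)=a\,u^\theta(x)$.
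\item[(P2)] Each register of $u^\theta(x)$ is within $\theta|u|$ of a register of $x$ of the same colour. So $\|u^\theta(x)-h\|\le\|x-h\|+\theta|u|$, and the spread grows by at most $\theta|u|$.
\end{description}

\begin{theorem}[Rescaling]\label{thm:rescale}
Given $N,n,k$ and $\varepsilon$, one can compute $K$ with the following property.
Let $(s,x)$ be a configuration of an arena of order $(N,n,k)$, let $0<\lambda\le1$, and let $\sigma$ be a strategy of Eve from $s$.
Then Eve has a strategy $\sigma'$ from $s$ such that, for every $v\in\sigma'$, some $u\in\sigma$ ends in the same vertex and satisfies
\[
\|v^1(x)-u^\lambda(x)\|\le K+\varepsilon|v|\enspace.
\]
\end{theorem}

The point is that $K$ does not depend on $\lambda$.
By symmetry, the theorem also holds for Adam.
We first show how it is used.

\begin{proposition}\label{prop:suitable}
Given a limit-average game and $\beta$, one can compute a suitable block length.
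\end{proposition}
\begin{proof}
Call Eve the player under consideration in Definition~\ref{def:suitable}.
We build an arena in which she plays in $\HH$ and also decides when to stop.
Its vertices are $(p,C,\mathtt{ask})$, $(p,C,\mathtt{move})$ and $(p,C,\mathtt{done})$, where $p$ is a vertex of $\HH$ and $C$ is a nonempty set of contexts.
Their registers are the clock and the elements of $C$, which have colour $2$.

The vertex $(p,C,\mathtt{ask})$ belongs to Eve.
It has edges to $(p,C,\mathtt{move})$ and to the terminal vertex $(p,C,\mathtt{done})$, both of which leave the registers of $C$ unchanged.
The vertex $(p,C,\mathtt{move})$ belongs to the owner of $p$.
For each edge $p\to p'$ of $\HH$, with label $a$, it has an edge to $(p',C',\mathtt{ask})$.
Here $C'$ consists of the contexts obtained by extending a context of $C$ with an $a$-transition, and the corresponding matrix entry is the weight of that transition.
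We start in $(p,\Cxt(\text{empty word}),\mathtt{ask})$ with all registers at $0$.
Let $\hat v$ be the path that follows the path $v$ of $\HH$ and then stops.
Its last vertex records $\Cxt(v)$ and the end of $v$.
The vector $\hat v^\theta(0)$ consists of the clock value $\theta(2|v|+1)$ and the numbers $\theta\,\wt_v(c)$.

The order of this arena does not depend on which player is Eve.
Take $K$ from Theorem~\ref{thm:rescale} with $\varepsilon=\beta/6$, and let $T=\lceil\max(2K,1)/\beta\rceil$.
Given $\pi$ and $L\ge T$, put $\lambda=T/L$.
Call $\hat v$ \emph{good} if, for some $x\in\pi$ of length $T$, it ends in the same vertex as $\hat x$ and $\|\hat v^\lambda(0)-\hat x^1(0)\|\le\beta T$.
In that case $v$ is an $L$-stretch of $x$.
For the weights, divide by $T$.
For the length, the clock gives $|2|v|/L-2|\le\beta+1/T\le2\beta$.

Good paths have bounded length.
If Eve cannot force one, Adam has a strategy $\sigma$ containing none.
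Apply Theorem~\ref{thm:rescale} to $\sigma$.
Against the resulting $\sigma'$, let Eve follow $\pi$ for $T$ letters and stop.
This produces $\hat x\in\sigma'$ with $x\in\pi$.
Some path of $\sigma$ ends in the same terminal vertex, with registers at distance at most $K+\beta(2T+1)/6\le\beta T$.
That path is good, a contradiction.\qed
\end{proof}

\section{Rescaling Strategies}\label{sec:rescale}

We prove Theorem~\ref{thm:rescale} by induction on $n-k$.
Fix an order $(N,n,k)$.
If $k<n$, assume the theorem for all orders $(N',n,k+1)$.
All constants computed below depend only on the order and on the stated error parameter.

A \emph{potential} is a real function $F$ on configurations such that $|F(s,x)-F(s,y)|\le3\|x-y\|$.
It is \emph{$\theta$-stable up to $\varrho$} if, from every non-terminal configuration of spread at most $\varrho$, Eve can ensure that one step of size $\theta$ does not increase $F$.
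This means that some edge does not increase $F$ if the vertex is hers, and that no edge does if it is Adam's.

When the spread is large, one colour behaves for a while like two, and the induction hypothesis applies (Lemma~\ref{lem:phase}).
A pumping argument on scales then handles small spreads for potentials that are linear in $h\in\RR^k$ (Lemma~\ref{lem:linear}).
Finally, smoothing reduces the general case to the linear one.

\subsection{Large spreads}

Let $\spr(x)\ge\varrho\ge2n$.
The values of some colour span an interval of length at least $2\varrho$.
Its registers can therefore be split into nonempty sets of \emph{high} and \emph{low} registers, each high value exceeding each low value by at least $2\varrho/n$.
Fix such a split.
After an edge, declare a register of that colour high if it has a finite entry from a high register, and low otherwise.
The edge \emph{collapses} the split if one of the two sets becomes empty.
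Induction on $|u|$ gives the following fact, up to and including the first collapse.
\begin{description}
\item[(P3)] While $\theta|u|\le\varrho/n$, the maximum that defines a high register is attained at a high register. So high values stay within $\theta|u|$ of initial high values, and low values within $\theta|u|$ of initial low values.
\end{description}
A \emph{$\varrho$-phase} is a sequence of unit steps from such a configuration.
It ends after $\lceil\varrho/4n\rceil$ steps, at the first collapse, or at a terminal vertex, whichever comes first.
Note that $\lceil\varrho/4n\rceil\le\varrho/n$.
A phase may be very short, but not too often.

\begin{lemma}\label{lem:count}
Suppose that a sequence of $t$ unit steps contains disjoint phases with parameters $\varrho_1,\dots,\varrho_m\le G$, the last of which may be unfinished.
Then $\sum_j\varrho_j\le6n^2(t+G)$.
\end{lemma}
\begin{proof}
For each colour, take the measure of the union of the intervals $[x_r,x_r+G]$ over its registers $r$.
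Let $\Phi(x)\in[0,nG]$ be the sum of these measures.
By (P2), any $t'$ steps increase $\Phi$ by at most $2nt'$.

Consider a $\varrho$-phase of length $t'$ that ends with a collapse.
By (P3), all final values of the split colour are within $t'$ of initial values on one side of the split.
Deleting the intervals of the other side lowers $\Phi$ by at least $\min(2\varrho/n,G)\ge\varrho/n$.
So this phase increases $\Phi$ by at most $2nt'-\varrho/n$.
The parameters of the collapsed phases therefore add up to at most $n^2G+2n^2t$.
Those of the phases of full length add up to at most $4nt$.
At most one phase remains, and it contributes at most $G$.\qed
\end{proof}

\begin{lemma}\label{lem:phase}
Given $\delta$, one can compute $R\ge2n$ with the following property.
Let $\varrho\ge R$ and $\theta\le1$.
Let $(s,x)$ be non-terminal with $\spr(x)\ge\varrho$, and let $F$ be a potential that is $\theta$-stable up to $\spr(x)+\varrho$.
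Then Eve can play a $\varrho$-phase from $(s,x)$ throughout which $F\le F(s,x)+\delta\varrho$.
\end{lemma}
\begin{proof}
If $k=n$, all spreads are $0$ and we take $R=2n$.
Otherwise, from the given arena $\G$ and the split we build an arena $\G^+$ in which high registers have the new colour $k+1$.
It has a vertex $(s',P)$, with the owner and the registers of $s'$, for each vertex $s'$ and each nonempty proper subset $P$ of its registers of the split colour.

An edge $e$ from $s'$ that does not collapse $P$ leads to the pair formed by its target and the new set of high registers.
Its matrix is $M_e$, with the entries from low to high registers set to $-\infty$.
An edge $e$ that collapses $P$ leads instead to a new terminal vertex $(s',P,e)$ with the registers and colours of $(s',P)$.
Its matrix has $1$ on the diagonal and $-\infty$ elsewhere.
Then $\G^+$ has order $(2^{n+1}N,n,k+1)$.
Its paths from the initial split are the paths of $\G$ from $s$, cut at the first collapse.
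By (P3), the two arenas compute the same registers before the collapse, as long as at most $\varrho/n$ has been added to the clock.

Let $K^+$ be given by the induction hypothesis for this order and the error $\delta/6$.
Put $R=\max(2n,6/\delta)(K^++2)$.
Let $\sigma$ be a strategy that, for steps of size $\theta$ from $(s,x)$ in $\G$, chooses an edge that does not increase $F$ whenever there is one.
View $\sigma$ in $\G^+$, and let Eve play the strategy $\sigma'$ provided by the induction hypothesis.

Let $v\in\sigma'$ have length $t\le\lceil\varrho/4n\rceil$, and let $u\in\sigma$ match it.
Comparing clocks gives
\[
\theta|u|\le2t+K^+\le\varrho/2n+2+K^+\le\varrho/n\enspace.
\]
Hence (P3) applies to both paths.
Moreover, the spread along $u$ is at most $\spr(x)+\varrho$, so $F$ does not increase along $u$.

In $\G$, the two paths end in the same vertex and $\|v^1(x)-u^\theta(x)\|\le K^++\delta t/6+2$.
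The term $2$ covers a final collapsing edge $e$: undoing the last step of $\G^+$ costs at most $1$, and $\|e^1(y)-e^\theta(z)\|\le\|y-z\|+1$.
So at the end of $v$ we have $F\le F(s,x)+3(K^++2)+\delta t/2\le F(s,x)+\delta\varrho$.\qed
\end{proof}

\subsection{Linear potentials}

A potential $V$ is \emph{linear} if there is $\xi\in\RR^k$ such that $V(s,x+h)=V(s,x)+\langle\xi,h\rangle$ for all $s$, $x$ and $h\in\RR^k$.

\begin{lemma}\label{lem:linear}
Given $\eta$, one can compute $K_1$ with the following property.
Let $\lambda\le1$, let $H$ be a positive integer, and let $c_0=(s,x)$ be a configuration.
Let $V$ be a linear potential that is $\lambda$-stable up to $\spr(x)+H+K_1$.
Then Eve can ensure that every configuration $c_t$ reached from $c_0$ in $t\le H$ unit steps satisfies $V(c_t)\le V(c_0)+K_1+\eta t$.
\end{lemma}
\begin{proof}
Put $\delta=\eta/(18Nn^2)$, take $R$ from Lemma~\ref{lem:phase}, and let $\varrho_i=2^iR$.
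For $1\le a\le1/\lambda$, the \emph{magnification} $V_a(s',y)=aV(s',y/a)$ is a linear potential with the same vector $\xi$.
By (P1), it is $a\lambda$-stable up to the same bound as $V$.
Thus $V_{1/\lambda}$ is stable for unit steps, whereas we want to control $V_1=V$.
We interpolate between the two across a bounded number of spreads $\varrho_i$.

\smallskip\noindent\emph{Profiles.}
List the vertices as $s_0,\dots,s_m$ in nondecreasing order of $V(s_j,0)$, and assume without loss of generality that $V(s_0,0)=0$.
Put
\[
\gamma_j=V(s_j,0)-V(s_{j-1},0)\ge0,\qquad W(s_j,y)=V(s_j,y)-V(s_j,0)\enspace.
\]
The \emph{profile} $\Pi(b)$ at scale $b>0$ consists of the functions $z\mapsto W(s_j,bz)/b$ on the cube $\|z\|\le4$, and of the numbers $\min(\gamma_j/b,28)$.
Call two profiles \emph{close} if they differ by at most $\delta$ in every function value and in every number.

The functions in a profile are $3$-Lipschitz and vanish at $0$.
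By rounding their values on a finite grid, we can compute $N_0\ge1$ such that among any $N_0+1$ profiles two are close.
Furthermore, for $b\le b'$, the profiles $\Pi(b)$ and $\Pi(b')$ differ by at most $28(b'/b-1)$.
For the numbers this is clear, and for the functions the difference is at most
\[
|W(s_j,bz)|\Bigl(\frac1b-\frac1{b'}\Bigr)+\frac{|W(s_j,bz)-W(s_j,b'z)|}{b'}\le24\Bigl(1-\frac b{b'}\Bigr)\enspace.
\]

\smallskip\noindent\emph{Skipping scales.}
Let $a_0=1/\lambda$.
Let $a_{i+1}$ be the least $a\in[1,a_i]$ such that $\Pi(\varrho_i/a)$ is close to $\Pi(\varrho_i/a_i)$; it exists by continuity.
We claim that $a_J=1$ for $J=N_0+\lceil28N_0/\delta\rceil$.

There are $i<i'\le N_0$ such that $\Pi(\varrho_i/a_i)$ and $\Pi(\varrho_{i'}/a_{i'})$ are close.
The number $a=2^{i-i'}a_{i'}$ satisfies $\varrho_i/a=\varrho_{i'}/a_{i'}$ and $a<a_{i+1}$.
The minimality of $a_{i+1}$ forces $a<1$, so $a_{N_0}\le a_{i'}<2^{N_0}$.
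The estimate above also gives $a_{l+1}\le\max(1,a_l/(1+\delta/28))$ for every $l$.
Since $(1+\delta/28)^{28/\delta}\ge2$, the claim follows.
We set $K_1=4\varrho_J$.

\smallskip\noindent\emph{Intermediate potentials.}
Profiles ignore the size of large differences $\gamma_j$, so we adjust these by hand.
Put $\gamma_j^J=\gamma_j$ and, for $i<J$,
\[
\gamma_j^i=\gamma_j^{i+1}+\min(a_i\gamma_j,28\varrho_i)-\min(a_{i+1}\gamma_j,28\varrho_i)\enspace.
\]
By closeness, $0\le\gamma^i_j-\gamma^{i+1}_j\le\delta\varrho_i$.
Downward induction on $i$ shows that
\begin{equation}\label{eq:clip}
\min(\gamma_j^i,28\varrho_i)=\min(a_i\gamma_j,28\varrho_i)\enspace.
\end{equation}
Indeed, by the case $i+1$, the subtracted term equals $\min(\gamma_j^{i+1},28\varrho_i)$.
If $\gamma_j^{i+1}\le28\varrho_i$, it cancels $\gamma_j^{i+1}$.
Otherwise both minima equal $28\varrho_i$ and $\gamma_j^i=\gamma_j^{i+1}$.

Define the potentials
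\[
F_i(s_j,y)=\gamma_1^i+\dots+\gamma_j^i+a_iW(s_j,y/a_i)\qquad(0\le i\le J)\enspace.
\]
Then $F_J=V$.
The difference $F_i-F_{i+1}$ is invariant under adding $h\in\RR^k$, and by closeness it is at most $N\delta\varrho_i$ in absolute value when $\|y\|\le4\varrho_i$.
Summing, we obtain for $i<i'$
\begin{equation}\label{eq:switch}
|F_i-F_{i'}|\le N\delta\varrho_{i'}\quad\text{at all spreads at most }4\varrho_i\enspace.
\end{equation}

Next, $F_i$ is $a_i\lambda$-stable up to $4\varrho_i$.
To see this, take a step of size $a_i\lambda$ from $(s_j,y)$ to $(s_l,y')$ that does not increase $V_{a_i}$, where $\|y-h\|\le4\varrho_i$ for some $h$.
Then $\|y'-h\|\le5\varrho_i$.
The last term of $F_i$ is within $12\varrho_i$ of $\langle\xi,h\rangle$ before the step and within $15\varrho_i$ after it, so it changes by at most $27\varrho_i$.
Suppose that all differences $\gamma$ between $s_j$ and $s_l$ satisfy $a_i\gamma<28\varrho_i$.
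Then by~\eqref{eq:clip} the potentials $F_i$ and $V_{a_i}$ change by the same amount.
Otherwise we must have $l<j$, since $V_{a_i}$ does not increase.
By~\eqref{eq:clip}, $F_i$ then changes by at most $-28\varrho_i+27\varrho_i<0$.

\smallskip\noindent\emph{The strategy.}
The \emph{index} of a configuration is the largest $i\le J$ such that its spread is at least $\varrho_i$, or $0$ if there is none.
At index $0$, Eve makes one step that does not increase $F_0$, which is possible because $a_0\lambda=1$.
At index $i\ge1$, she plays the $\varrho_i$-phase of Lemma~\ref{lem:phase} for $F_i$.
For $i<J$ the lemma applies because the spread is less than $2\varrho_i$.
For $i=J$ it applies by the hypothesis on $V$.
After each such move she recomputes the index.

During a move of index $i<J$ the spread stays below $3\varrho_i$.
Hence~\eqref{eq:switch} applies whenever the index changes.
We charge that change of potential to the adjacent move of larger index, which is a phase.
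A $\varrho$-phase thus accounts for at most $(2N+1)\delta\varrho$.
Passing from $V$ to the first $F_i$, and from the last $F_i$ back to $V$, costs at most $2N\delta\varrho_J$.
Lemma~\ref{lem:count} now gives
\[
V(c_t)-V(c_0)\le2N\delta\varrho_J+3N\delta\cdot6n^2(t+\varrho_J)\le K_1+\eta t\enspace.
\]
This proves the lemma.\qed
\end{proof}

\subsection{The general case}

\begin{proof}[of Theorem~\ref{thm:rescale}]
Take $R$ from Lemma~\ref{lem:phase} for $\delta=\varepsilon/(12n^2)$, and $K_1$ from Lemma~\ref{lem:linear} for $\eta=\varepsilon/6$.
Put
\begin{gather*}
H=\lceil(K_1+1)/\eta\rceil,\qquad \bar\varrho=R+H+K_1,\qquad D=14\bar\varrho/\eta,\\
M=8k(2R+H+D+1)^2,\qquad K=M/2+R+K_1+2\enspace.
\end{gather*}
Delete the vertices and edges that $\sigma$ does not use.
At the remaining vertices, Adam keeps all his edges and Eve keeps one if she had one.
Define
\begin{align*}
U(s',y)&=\inf\bigl\{\|y-u^\lambda(x)\|\bigm|u\in\sigma\text{ ends in }s'\bigr\}\enspace,\\
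\hat U(s',y)&=\min_{h\in\RR^k}\Bigl(U(s',y+h)+\frac{|h|_2^2}{2M}\Bigr)\enspace.
\end{align*}
Both functions are $1$-Lipschitz, and $U-M/2\le\hat U\le U$.
By (P1), $U$ is $\lambda$-stable at all spreads.
At a vertex of Eve, this is seen by grouping the paths $u$ according to the edge that $\sigma$ chooses next.
Then $\hat U$ is $\lambda$-stable too, by keeping the minimizing $h$ during the step.

\smallskip\noindent\emph{Episodes.}
Let $c_0=(s_0,x_0)$ be non-terminal with $\spr(x_0)\le R$.
We show that Eve can play an \emph{episode} of between $1$ and $H$ unit steps from $c_0$ such that
\begin{equation}\label{eq:during}
\hat U(c_t)\le\hat U(c_0)+K_1+1+2\eta t
\end{equation}
throughout, and such that the last configuration is terminal or satisfies
\begin{equation}\label{eq:end}
\hat U(c_t)\le\hat U(c_0)+3\eta t\enspace.
\end{equation}

Let $h_0$ attain the minimum in $\hat U(c_0)$ and put $\xi=h_0/M$.
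Perturbing $h_0$ in a direction $g\in\RR^k$ shows that $\langle\xi,g\rangle\ge-\|g\|$.
For a register vector $z$, let
\[
\psi(z)=\min_{g\in\RR^k}\bigl(2\|z+g\|+\langle\xi,g\rangle\bigr)\enspace.
\]
The expression is at least $\|g\|-2\|z\|$ and equals $2\|z\|$ at $g=0$.
So the minimum is attained with $\|g\|\le4\|z\|$.
The function $\psi$ is $2$-Lipschitz, $\psi(0)=0$, and $\psi(z+h)=\psi(z)-\langle\xi,h\rangle$.
By (P1), $\psi(e^\lambda(y)-e^\lambda(y'))\le\psi(y-y')$.

Let $\pi$ be a strategy along which $U$ does not increase, for steps of size $\lambda$ from $(s_0,x_0+h_0)$.
Let $Y$ be the finite set of paths $u\in\pi$ with $\lambda|u|<D+1$.
Call $u\in Y$ \emph{long} if $\lambda|u|\ge D$.
Put $y_u=u^\lambda(x_0)$ and, at the vertices reached by $Y$,
\[
V_u(y)=\psi(y-y_u)+\eta\bigl(\clk(y_u)-\clk(y)\bigr),\qquad
V(s',y)=\min_{u\in Y\text{ ending in }s'}V_u(y)\enspace.
\]
Then $V$ is a linear potential and $V(c_0)\le0$.
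Call $s'$ an \emph{exit} if a long path attains this minimum for some $y$ of spread at most $\bar\varrho$.

Restrict the arena to the vertices reached by $Y$ and make the exits terminal.
At any other vertex, and at spread at most $\bar\varrho$, a minimizing path $u$ is not long.
Its extensions $ue\in\pi$ are therefore in $Y$, and $V_{ue}(e^\lambda(y))\le V_u(y)$.
So at these vertices Adam keeps all his edges, Eve keeps one if she had one, and $V$ is $\lambda$-stable up to $\bar\varrho$.
In the episode, Eve follows Lemma~\ref{lem:linear} for $H$ steps, or until an exit or a terminal vertex is reached.
This ensures $V(c_t)\le K_1+\eta t$.

Let $c_t=(s',y)$ and let $u\in Y$ end in $s'$.
By (P2), $\|y-y_u\|\le2R+H+D+1$.
Hence a vector $g$ attaining $\psi(y-y_u)$ satisfies $|g|_2^2\le2M$, and
\begin{align}
\hat U(c_t)&\le U(s',y+h_0+g)+|h_0+g|_2^2/2M\notag\\
&\le U(s',y_u+h_0)+\|y-y_u+g\|+|h_0|_2^2/2M+\langle\xi,g\rangle+1\notag\\
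&\le\hat U(c_0)+\psi(y-y_u)+1\notag\\
&=\hat U(c_0)+V_u(y)+\eta t-\eta\lambda|u|+1\enspace.\label{eq:key}
\end{align}
Taking $u$ to be a minimizer gives~\eqref{eq:during}.
For $t=H$, this implies~\eqref{eq:end}.

Suppose now that $s'$ is an exit, witnessed by a vector $y'$ and a long path $u$.
Adding $h\in\RR^k$ to $y'$ does not change the minimizers, so we may assume that $\|y-y'\|\le2\bar\varrho$.
Then $V_u(y)\le V(c_t)+12\bar\varrho$.
Since $\eta\lambda|u|\ge14\bar\varrho$ and $K_1+1\le\bar\varrho$, inequality~\eqref{eq:key} yields $\hat U(c_t)<\hat U(c_0)+2\eta t$.
This gives~\eqref{eq:end}.
For $t=0$ it also shows that $s_0$ is not an exit, so the episode has at least one step.

\smallskip\noindent\emph{The strategy.}
Starting from $(s,x)$, where $\hat U\le0$, the strategy $\sigma'$ repeats the following.
If the spread is at most $R$, it plays an episode.
Otherwise it plays the $R$-phase of Lemma~\ref{lem:phase} for $\hat U$.
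By~\eqref{eq:during}, \eqref{eq:end} and Lemma~\ref{lem:count}, after any number $t$ of steps we have
\[
\hat U\le3\eta t+K_1+1+6n^2\delta(t+R)\le\varepsilon t+K_1+1+R\enspace.
\]
Therefore $U\le\hat U+M/2<K+\varepsilon t$.
By the definition of $U$, this is the claim of the theorem.\qed
\end{proof}

\section{An Approximate Inclusion Algorithm}\label{sec:algo}

Given a limit-average game and $\varepsilon$, the algorithm proceeds as follows.
\begin{enumerate}
\item Compute a Lipschitz constant $\kappa\ge1$ of $f$ for the supremum norm, and put $\beta=1/\lceil12\kappa/\varepsilon\rceil$.
\item Compute a suitable $T$ by Proposition~\ref{prop:suitable} and build the surrogates.
\item Return the value $\val^\flat$ of the game on $\HH$ with payoff $f(\A_1^\flat(w),\dots,\A_d^\flat(w))$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Every limit-average game is determined.
The algorithm returns a rational number within $\varepsilon$ of its value.
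Moreover, one can compute algorithms that implement $\varepsilon$-optimal strategies for both players.
\end{theorem}
\begin{proof}
The surrogate payoff takes finitely many rational values, each on an effectively $\omega$-regular set of plays.
By~\cite{BL}, we can compute $\val^\flat$ together with finite-memory optimal strategies for both players.
Apply Proposition~\ref{prop:transfer} to these two strategies.
In the original game, Max then guarantees at least $\val^\flat-6\kappa\beta$ and Min guarantees at most $\val^\flat+6\kappa\beta$, where $6\kappa\beta\le\varepsilon/2$.
As $\varepsilon$ is arbitrary, the game is determined, and the other claims follow.\qed
\end{proof}

\begin{corollary}\label{cor:inclusion}
Given limit-average automata $\A,\B$ and $\varepsilon$, one can compute $\gap(\A,\B)$ within $\varepsilon$ using finitely many inclusion queries between B\"uchi automata.
\end{corollary}
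\begin{proof}
Let $\HH$ have a single vertex, owned by Max, with a loop for each letter, and let $f(a,b)=a-b$.
The value of this game is $\gap(\A,\B)$.
The number $\val^\flat$ is a multiple of $\beta^2$ in $[-2,2]$.
It is at most $r$ iff
\[
\{w\mid\A^\flat(w)\ge\nu\}\subseteq\{w\mid\B^\flat(w)\ge\nu-r\}
\]
for every multiple $\nu$ of $\beta^2$ in $[-1,1]$.\qed
\end{proof}

These queries can be answered by any Boolean inclusion algorithm, such as that of~\cite{DGM}.
It follows that the distance $\sup_w|\A(w)-\B(w)|$ is a computable real number, and that failure of exact inclusion is semi-decidable.

We turn to \emph{mean-payoff games with imperfect information}~\cite{DDGRT}.
Such a game has finitely many states, partitioned into observations, and an initial state.
Its transitions carry actions and rational weights, and every action is available in every state.
In each round Eve picks an action and Adam picks a matching transition.
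Eve sees only the observation of its target.
The value is the supremum, over her deterministic observation-based strategies, of the infimum of the mean payoffs of the consistent plays.

\begin{corollary}\label{cor:imperfect}
The value of a mean-payoff game with imperfect information can be computed within any $\varepsilon$, for both the $\limsup$ and the $\liminf$ mean payoff.
\end{corollary}
\begin{proof}
Scale the weights into $[-1,1]$.
In $\HH$, let Max and Min alternate, Max choosing actions and Min choosing observations.
The strategies of Max are then the observation-based strategies.
Let $\B$ guess a play consistent with the word it reads, all its states being accepting except the sink.
It has weight $0$ on actions, and the negated weight of the guessed transition on observations.
Give it the type opposite to that of the game.
Then $-2\B(w)$ is the infimum of the mean payoffs of the plays consistent with $w$, and it is $2$ if there is none.
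Every strategy has a consistent play, so the latter words do not affect what it guarantees.
Apply Theorem~\ref{thm:main} with $f(b)=-2b$.\qed
\end{proof}

\section{Complexity of the Algorithm}\label{sec:complexity}

The constant $K$ for the order $(N,n,k)$ and the error $\varepsilon$ is obtained from the constant $K^+$ for the order $(2^{n+1}N,n,k+1)$ and the error $\varepsilon/(648Nn^2)$.
The parameters of this recursive call do not depend on its result, which keeps the bound elementary.
In Lemma~\ref{lem:linear}, rounding on a grid gives $\log N_0\le(2Nn/\varepsilon)^{O(n)}$, and $J=O(N_0/\delta)$.
Following the definitions of $R$, $K_1$ and $K$, we find
\[
K\le(K^++2)^2\cdot2^{2^{(2Nn/\varepsilon)^{O(n)}}}\enspace,
\]
where $K^+=0$ if $k=n$.
There are fewer than $n$ levels of recursion.
Hence $K$ is at most triply exponential in a polynomial of $n$, $\log N$ and $\log(1/\varepsilon)$.

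If the automata have $q$ states in total, the arena of Proposition~\ref{prop:suitable} has $n\le2q^2+1$ and $N\le|\HH|\,2^{O(n)}$.
So $T$, and with it the size of the B\"uchi automata for the surrogates, is at most triply exponential in the length of the input, with all numbers in binary.
Corollary~\ref{cor:inclusion} thus needs at most triply exponential space, and the values in Theorem~\ref{thm:main} are computed in elementary time.

In the other direction, if all weights equal $1$, then $\gap(\A,\B)$ is at most $0$ when Boolean inclusion holds and is $2$ otherwise.
Approximation is therefore \textsc{PSpace}-hard already for $\varepsilon=1/2$.

\section{Discussions}\label{sec:disc}

\paragraph{Origin of the techniques.}
The function $\hat U$ is a Moreau envelope~\cite{Moreau}.
Following the best nearby point of an invariant set is the idea behind Blackwell's approachability~\cite{Blackwell} and the extremal shift of Krasovskii and Subbotin~\cite{KS}.
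These methods rely on a smooth norm.
They do not apply directly here, because max-plus maps copy registers and may expand Euclidean distances.
We therefore smooth only along $\RR^k$, where the dynamics commutes with translations.
The other directions are handled by an induction on large quantities, in the spirit of Rackoff~\cite{Rackoff}, and by the pumping of scales in Lemma~\ref{lem:linear}.

\paragraph{Why is the word changed?}
Property~\eqref{eq:dagger} compares $\A$ on one word with $\A^\flat$ on another.
This cannot be avoided.
The difference of two surrogates attains its maximum on an ultimately periodic word, whereas in Example~\ref{ex:lasso} these words miss the gap by $1/2$.
A periodic counterexample for the surrogates stands for a word that repeats one pattern at geometrically growing scales.

\paragraph{Other payoffs.}
Taking deterministic automata in Theorem~\ref{thm:main} gives games whose payoff combines $\limsup$ and $\liminf$ averages of several weights by minima and maxima.
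Their threshold problem is undecidable~\cite{Velner}, and by the theorem their values can be approximated.

\section{Conclusion and future work}

Limit-average inclusion and mean-payoff games with imperfect information are undecidable only at the threshold itself: their values can be computed to any precision, by reduction to $\omega$-regular problems.
The reduction rests on a rescaling theorem that holds for all max-plus arenas.

We have not determined the exact complexity, and the block length given by our proof is too large for practical use.
For inclusion, the problem lies between \textsc{PSpace} and triply exponential space.
It would be useful to certify that a small block length is already suitable for a given instance, so that existing inclusion checkers could be run on the surrogates.

\end{document}
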